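\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,latexsym,amsmath,fullpage}

\newcommand{\halmos}{\hfill$\Box$\medskip}
\newcommand{\pr}[1]{\mathbb{P}\{#1\}}
\newcommand{\ex}[1]{\mathbb{E}\{#1\}}
\newcommand{\prq}[1]{\mathbb{Q}\{#1\}}
\newcommand{\exq}[1]{\mathbb{E}_{\mathbb{Q}}\{#1\}}
\newcommand{\e}{{\rm e}}
\newcommand{\proof}{\noindent{\bf Proof}\\}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Tail optimality of global FIFO in open queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study an open network of multi-server stations with renewal input. Routes are
random and may have unbounded length. The service times of a customer may depend
on each other and on the route, provided their sum is light-tailed. We determine
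the largest decay rate of the end-to-end sojourn time that a service discipline can
achieve. It is attained by global FIFO, which gives preemptive priority to the
customer who entered the network first. The rate is the minimum of the decay rates
of the stations in isolation and that of a customer's total service requirement.
If this minimum is attained only by one station, the tail under global FIFO is at
most a constant times the tail under any other discipline. We also treat
non-preemptive service, and compute the optimal rate for Jackson networks.\\
{\it Keywords \& Phrases:} bottleneck, global FIFO, large deviations, queueing
network, sojourn time, tail optimality.\\
{\it Short title:} Tail optimality in networks
\end{abstract}

\section{Introduction}

In a single-server queue with light-tailed service times, long delays are best
avoided by serving customers in order of arrival. Stolyar \& Ramanan \cite{SR01}
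proved that no discipline gives a larger decay rate than FIFO. Under Cram\'er's
condition FIFO is even {\em tail-competitive}: no discipline improves on its
sojourn-time tail by more than a constant factor; see Wierman \& Zwart \cite{WZ12}
for this notion. The best constant for the $M/G/1$ queue was found by Yu \& Scully
\cite{YS24}, and Yu {\em et al.}~\cite{YHAS25} treat the $M/G/k$ queue in heavy
traffic. Already for one station with several servers much remains open; see the
recent overview in Li {\em et al.}~\cite{LHS26}.

This paper asks which discipline gives the lightest end-to-end tail in a
{\em network}, and how light that tail is. Using FIFO at every station is not the
answer, since Bramson \cite{Br94} showed that it can be unstable when all loads are
below one. Its decay rates are known under structural assumptions. Ganesh
\cite{Ga98} treats queues in series, and Bertsimas {\em et al.}~\cite{BPT98} treat
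the nodes of acyclic networks. Lelarge \cite{Le08} treats $(\max,+)$-linear
networks, where he finds that dependence between the service times of a customer
can change the rate. These papers analyze a given discipline and do not optimize.

The closest earlier work is by Stolyar \cite{St03}. For finitely many classes,
each with a fixed route, he proved that Largest Weighted Delay First maximizes the
decay rate of the largest weighted delay in the network. He also established a
{\em critical node property}: the optimal rate is that of one of the nodes in
isolation. With equal weights his discipline is {\em global FIFO}, also called
first-in-system-first-out or longest-in-system. Two questions remain. The first
concerns networks with random routes and feedback, of which the Jackson network is
the simplest example. Global FIFO is known to be stable in such networks (Bramson
\cite{Br01}), but to our knowledge neither its decay rate nor the optimal one has
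been determined. The second is whether optimality in a network holds beyond the
logarithmic scale.

We answer the first question for arbitrary i.i.d.\ routes and service times,
assuming only that the loads are below one and that the total service requirement
of a customer has a finite exponential moment. Global FIFO is optimal, even among
disciplines that know the future, and its decay rate is
\[
\gamma=\min\{\eta,\gamma_1,\ldots,\gamma_J\}.
\]
Here $\gamma_j$ is the decay rate of station $j$ when all its work is delivered at
the external arrival epochs, and $\eta$ is the decay rate of the total service
requirement. A minimum of this form appears for the networks of \cite{Le08}. The
term $\eta$ cannot be left out: the critical node property fails already in a
Jackson network with two stations.

For the second question, we prove that global FIFO is tail-competitive whenever
one $\gamma_j$ is strictly smaller than all other terms in the minimum. Its tail is
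then of exact order $\e^{-\gamma x}$. This appears to be new even for a re-entrant
line with a single fixed route. On the other hand, \cite{St03} allows class weights
and non-renewal input, which we do not consider.

The main difficulty is that these networks are not monotone: finishing one
operation earlier can delay another. We therefore bound the time needed to clear a
batch of customers uniformly over their positions in the network. For customers of
bounded size we adapt the argument by which Andrews {\em et al.}~\cite{AAFLLK01}
proved stability of longest-in-system under adversarial input. The remaining
customers are charged as if they had priority at all stations at once. We then
compare the network with a single-server queue of batches, a device used for
monotone networks by Baccelli \& Foss \cite{BF95} and Lelarge \cite{Le07}. The
constant-factor result needs a further argument, which shows that the bottleneck
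loses no capacity in the middle of a long congestion period.

Section \ref{s2} describes the model and gives lower bounds for all disciplines.
The clearing time of a batch is studied in Section \ref{s3}, and the two main
theorems are proved in Section \ref{s4}. Section \ref{s5} covers non-preemptive
service, Jackson networks and heavy traffic. Section \ref{s6} concludes.

\section{Preliminaries: model and lower bounds}\label{s2}

The network has $J$ stations, and station $j$ has $c_j$ servers of unit speed. It
is empty at time $0$. Customer $n\geq1$ arrives at time $t_n=A_1+\cdots+A_n$, where
the $A_i$ are i.i.d.\ and non-negative with $0<\ex{A}<\infty$. Each customer has an
{\em itinerary}. This is a finite sequence of operations, each specified by a
station and a positive length, which must be performed in the given order.
Itineraries are i.i.d.\ and independent of the arrival times.

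For a generic itinerary, let $H$ be the number of operations and $B$ their total
length. Let $B^j$ be the total length of the operations at station $j$,
{\em divided by $c_j$}. Work at station $j$ is always measured in this way, so that
it is processed at rate $1$ when all $c_j$ servers are busy. Write
$\Phi_X(s)=\ex{\e^{sX}}$. Our standing assumptions are
\[
\ex{B^j}<\ex{A}\quad\mbox{for all }j,\qquad
\eta:=\sup\{s:\Phi_B(s)<\infty\}>0.
\]
No moment condition is placed on $H$. Define
\begin{equation}\label{gamma}
\gamma_j=\sup\{s\geq0:\Phi_A(-s)\Phi_{B^j}(s)\leq1\},\qquad
\gamma=\min\{\eta,\gamma_1,\ldots,\gamma_J\}.
\end{equation}
The function $\Phi_A(-s)\Phi_{B^j}(s)$ is convex, finite on $[0,\eta)$, and has a
negative derivative at $0$. Hence $\gamma\in(0,\infty]$ and
\begin{equation}\label{strict}
\Phi_A(-s)\Phi_{B^j}(s)<1,\qquad 0<s<\gamma_j.
\end{equation}
If $\gamma_j<\eta$, the function equals $1$ at $\gamma_j$ and has a positive
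derivative there.

A {\em discipline} is any way of assigning service rates such that each customer
is served at rate at most $1$, and the rates at station $j$ sum to at most $c_j$.
It may idle, randomize, and use all future arrival times and itineraries. Under
{\em global FIFO}, station $j$ serves the $c_j$ customers of lowest index present
there, or all of them if there are fewer. Service is preemptive-resume unless
stated otherwise, so a customer is not affected by later customers. In the
non-preemptive version, operations are never interrupted, and a free server
immediately takes the waiting customer of lowest index.

Let $V_n^\pi$ be the sojourn time of customer $n$ under a discipline $\pi$, and
$V_n$ that under global FIFO. A general discipline need not have a steady state,
so we work with
\[
F_\pi(x)=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\pr{V_k^\pi>x},\qquad
F^*(x)=\sup_{n\geq1}\pr{V_n>x}.
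\]
When the averages converge, $F_\pi$ is the usual steady-state tail. We bound
$F_\pi$ from below and $F^*$ from above. Since $F_\pi\leq F^*$ when $\pi$ is global
FIFO, both bounds apply to both tails of that discipline. The {\em decay rate} of a
tail $F$ is $\liminf_{x\to\infty}-x^{-1}\log F(x)$. In particular, $\pr{B>x}$ has
decay rate $\eta$.

\begin{Prop}\label{lower}
Every discipline satisfies $F_\pi(x)\geq\pr{B>x}$. If $\gamma_j<\eta$, there is a
constant $C_0>0$, not depending on $\pi$, such that
$F_\pi(x)\geq C_0\e^{-\gamma_jx}$ for all $x\geq0$. Consequently, the decay rate of
$F_\pi$ is at most $\gamma$.
\end{Prop}
\proof
The first bound holds because $V_n^\pi\geq B_n$. For the second, put
\[
S_k=\sum_{i=1}^k(B_i^j-A_{i+1}),\qquad N=\inf\{k\geq1:S_k\leq0\},\qquad
\tau=\inf\{k\geq 1:S_k>x\}.
\]
Customers $1,\ldots,N$ form the first busy cycle of station $j$ in isolation, and
$\ex{N}<\infty$. If $\tau<N$, then customers $1,\ldots,\tau$ arrive in
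$[t_1,t_\tau]$ and bring more than $t_\tau-t_1+x$ work for station $j$. Under any
discipline, one of them therefore stays longer than $x$. The same holds in the
later cycles, which are i.i.d.\ copies of the first. The strong law and Fatou's
lemma give $F_\pi(x)\geq\pr{\tau<N}/\ex{N}$.

The estimate of $\pr{\tau<N}$ is classical, cf.\ Iglehart \cite{Ig72}. Let
$\mathbb{Q}$ be the measure under which the increments of $S_k$ are exponentially
tilted with parameter $\gamma_j$. They then have a positive mean and a finite
variance. Thus $\prq{N=\infty}>0$, and $\exq{S_\tau-x}\leq\exq{S_1^2}/\exq{S_1}$ by
Lorden's inequality \cite{Lo70}. For $y$ large enough and all $x\geq 0$,
\[
\pr{\tau<N}=\exq{\e^{-\gamma_jS_\tau};\tau<N}
\geq\e^{-\gamma_j(x+y)}\prq{N=\infty,\,S_\tau\leq x+y}
\geq\tfrac12\e^{-\gamma_j(x+y)}\prq{N=\infty}.
\]
The last assertion follows since either $\gamma=\eta$, or $\gamma=\gamma_j<\eta$
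for some $j$.
\halmos

\section{The clearing time of a batch}\label{s3}

A {\em batch} is a finite set of consecutive customers. It is {\em ready} at time
$t$ if by that time all its members have arrived and all earlier customers have
left. Its members may be anywhere on their routes, and some may have left already.
In this section we bound the time that global FIFO needs to clear a ready batch.

Fix an integer $K\geq2$. Call a customer {\em large} if $B>K$ or $H>K$, and
{\em small} otherwise. Cut the batch into {\em blocks} of $K$ consecutive
customers, the last block possibly being shorter. Define
\[
M_k=\max_j\sum_{i\ {\rm small,\ in\ block}\ k}B_i^j,\qquad C_K=2(K+2)K^{K+1},
\]
and
\begin{equation}\label{Y}
Y_K=C_K+\frac K{K-1}\sum_kM_k+\sum_{i\ {\rm large}}B_i,\qquad
\Theta=\inf_{K\geq2}Y_K.
\end{equation}
These are functions of the itineraries in the batch only; empty itineraries are
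allowed. Two properties can be read off from (\ref{Y}). First, $\Theta$ is at least
the work of the batch at any one station. Second, replacing one itinerary by an
itinerary of total length at most $h$ increases $\Theta$ by at most $2h$.

\begin{Th}\label{clear}
{\rm(i)} Under global FIFO, a batch that is ready at time $t$ has left by time
$t+\Theta$. In computing $\Theta$, one may delete from each itinerary any initial
part that has been completed by time $t$.

\noindent
{\rm(ii)} Let $\Theta^{(m)}$ be the value of $\Theta$ for $m$ i.i.d.\ itineraries.
For $0\leq s<\eta$ and $u\geq0$ we have $\ex{\e^{s\Theta^{(m)}}}<\infty$, and
\[
\limsup_{m\to\infty}\frac1m\log\ex{\e^{s\Theta^{(m)}-u(B_1^1+\cdots+B_m^1)}}
\leq\max_j\log\ex{\e^{sB^j-uB^1}}.
\]
\end{Th}

We explain the form of (\ref{Y}) before proving the theorem. Small customers keep
the stations working in parallel, so a block costs little more than the work at its
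busiest station. A large customer is charged its full length, as though the whole
network stood still during its service. The constant $C_K$ is the price of filling
and draining the network. It grows so fast that paying it once per large customer
would ruin part (ii). It is essential that it is paid only once per batch.\\

\proof
Later customers do not affect the batch, so we may remove them. After time $t$, the
total time during which some large customer is in service is then at most the last
sum in (\ref{Y}). By Lemma \ref{clock} below, the rest of the clearing time is at
most the sum of the first two terms. This holds for every $K$. The evolution after
time $t$ does not depend on completed operations, and (i) follows.

For (ii), put $\hat B^j=KB^j/(K-1)$ for a small customer and $\hat B^j=B$ for a
large one. Then
\[
Y_K=C_K+\sum_k\max_j\sum_{i\ {\rm in\ block}\ k}\hat B_i^j.
\]
Bound the exponential of each maximum by a sum over $j$. By independence,
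\begin{equation}\label{mgfY}
\ex{\e^{sY_K-u(B_1^1+\cdots+B_m^1)}}\leq
\e^{sC_K}J^{\lceil m/K\rceil}\Big(\max_j\ex{\e^{s\hat B^j-uB^1}}\Big)^m.
\end{equation}
Since $\hat B^j\leq KB/(K-1)$, the right-hand side is finite for large $K$.
Moreover, $\hat B^j\to B^j$ almost surely as $K\to\infty$. Take logarithms in
(\ref{mgfY}), divide by $m$, and let first $m$ and then $K$ tend to infinity.
Dominated convergence gives (ii).
\halmos

It remains to prove the lemma. We include the non-preemptive case for use in
Section \ref{nonpre}.

\begin{Lemma}\label{clock}
Consider a batch that is ready at time $t$. Assume either that global FIFO is
preemptive and there are no later customers, or that it is non-preemptive and
$H\leq K$ for all customers. Start a clock at time $t$, and let it run only when no
large customer is in service anywhere in the network. When the batch has left, the
clock shows at most $C_K+\frac K{K-1}\sum_kM_k$.
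\end{Lemma}
\proof
In the preemptive case we {\em track} the small customers of the batch, and in the
non-preemptive case all its customers. A tracked customer has at most $K$
operations. Put $u_k=\frac K{K-1}(M_1+\cdots+M_k)$. We show by induction on $k$ that
each tracked customer of block $k$ leaves at a clock value of at most $u_k+C_K$.
The induction follows the pattern of \cite{AAFLLK01}.

Fix such a customer, and define its {\em slack} as $u_k+C_K$ minus the clock value.
Consider the moment at which it joins a station $j$ for an operation; for the
operation that is current at time $t$, take the moment $t$. Suppose that the slack
is then $\sigma\geq0$. By the induction hypothesis, a block $l\leq k$ that still
has a small customer in the network satisfies $u_l\geq u_k-\sigma$. Let $l_0$ be
the first block with $u_{l_0}\geq u_k-\sigma$. The small customers of lower index
than ours thus have at most
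\begin{equation}\label{ahead}
M_{l_0}+(M_{l_0+1}+\cdots+M_k)\leq K^2+(1-1/K)\sigma
\end{equation}
work left for station $j$, future visits included.

While our customer is in service, the clock advances by at most $K$ during this
operation. While it waits and the clock runs, all $c_j$ servers work on small
customers. These have a lower index, except that in the non-preemptive case up to
$c_j$ operations of later customers may have been in progress when the wait began.
Those of small customers amount to at most $K$ work. So during the operation the
clock advances by at most (\ref{ahead}) plus $2K$, and the new slack is at least
\[
\sigma/K-K(K+2).
\]
The initial slack is at least $C_K$. After $i\leq K$ operations the slack is
therefore at least
\[
C_KK^{-i}-K(K+2)(1+K^{-1}+K^{-2}+\cdots)\geq C_KK^{-K}-2K(K+2)=0.
\]
This completes the induction, and with it the non-preemptive case. In the
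preemptive case, once the small customers have left, the remaining customer of
lowest index is large and in service. Hence the clock does not run again before the
batch has left.
\halmos

\section{Global FIFO}\label{s4}

Let $D_n$ be the time at which customers $1,\ldots,n$ have all left, so that
$V_n\leq D_n-t_n$. Both main theorems use the same decomposition of $D_n-t_n$.

Fix $n$ and a batch size $m$. To avoid an incomplete batch, we give indices
$i\leq0$ i.i.d.\ itineraries as well, regard these as completed at time $0$, and set
$D_i=0$. Let $R\geq1$ be the smallest integer with
\[
D_{n-Rm}\leq t_{n-(R-1)m}.
\]
Then $R\leq\lceil n/m\rceil$. Divide customers $n-Rm+1,\ldots,n$ into batches of
size $m$, numbered $1,\ldots,R$ in order of arrival. Put $T_q=t_{n-(R-q)m}$ and
$d_q=D_{n-(R-q)m}$ for $q\geq1$, and $d_0=T_1$. Thus batch $q$ has arrived at time
$T_q$ and has been cleared at time $d_q$. By the choice of $R$, batch $q$ is ready
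at time $d_{q-1}$ for $1\leq q\leq R$.

Let $\Theta_q$ be the value of (\ref{Y}) for batch $q$, let $W_q^j$ be its work for
station $j$, and put $U_q=T_{q+1}-T_q$. For any such quantity we write
$X(p,q]=\sum_{p<i\leq q}X_i$. By Theorem \ref{clear},
\begin{equation}\label{decomp}
d_q-d_{q-1}\leq\Theta_q\quad(1\leq q\leq R),\qquad D_n-t_n=d_R-d_0-U(0,R-1].
\end{equation}
We never condition on $R$; instead we sum over its possible values. For each fixed
value, the pairs consisting of the itineraries of batch $q$ and $U_q$ are i.i.d.,
and the two components are independent.

\subsection{The decay rate}

\begin{Th}\label{main1}
Under global FIFO, $\sup_n\ex{\e^{sV_n}}<\infty$ for every $s<\gamma$. Hence global
FIFO has decay rate $\gamma$, given by {\rm(\ref{gamma})}, and this is the largest
decay rate of any discipline.
\end{Th}
\proof
Let $0<s<\gamma$. By (\ref{strict}) and Theorem \ref{clear}(ii) with $u=0$, we can
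choose $m$ such that $z:=\ex{\e^{s\Theta^{(m)}}}\Phi_A(-s)^m<1$. By (\ref{decomp}),
$V_n\leq\Theta(0,R]-U(0,R-1]$. Summing over the values of $R$ gives
\[
\ex{\e^{sV_n}}\leq\ex{\e^{s\Theta^{(m)}}}\sum_{k\geq0}z^k,
\]
which is finite and does not depend on $n$. So $F^*$ has decay rate at least
$\gamma$, and Proposition \ref{lower} gives the rest.
\halmos

If $\gamma<\eta$, or if $x^{-1}\log\pr{B>x}$ converges, Proposition \ref{lower} also
shows that the lower limit defining the decay rate of global FIFO is a limit.

\subsection{A unique bottleneck}\label{bottleneck}

Theorem \ref{main1} leaves room for a discipline that beats global FIFO by a factor
$\e^{{\rm o}(x)}$. We now rule this out when one station alone determines $\gamma$.

\begin{Th}\label{main2}
Suppose that $\gamma_1<\min\{\eta,\gamma_2,\ldots,\gamma_J\}$. Then there is a
finite constant $C$ such that, for every discipline $\pi$ and all $x\geq0$,
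\[
F^*(x)\leq C\e^{-\gamma x}\leq(C/C_0)F_\pi(x).
\]
\end{Th}

The idea is as follows. The bound (\ref{decomp}) charges a batch slightly more than
its work at station $1$. A delay of size $x$ involves a number of batches of order
$x$, so we cannot afford this excess for all of them. Along the most likely path,
however, station $1$ is slower than the arrivals and than all other stations. After
an initial phase a queue forms there, and the station works without interruption.
It may still spend time on customers who arrived after customer $n$. But it can do
so only after serving the earlier customers in its queue, and their batches are
then cleared faster than usual. We thus expect three phases: an atypical initial
phase, a middle phase without any excess, and a final phase of lightened batches.
The first and the last should be short.\\

\proof
The second inequality is Proposition \ref{lower}. We prove the first in three
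steps.

\medskip\noindent
{\em Step 1: change of measure.} Let $\mathbb{Q}$ be the measure under which each
itinerary has density $\e^{\gamma B^1}/\Phi_{B^1}(\gamma)$ and each inter-arrival
time has density $\e^{-\gamma A}/\Phi_A(-\gamma)$ with respect to $\mathbb{P}$,
independence being preserved. Since $\Phi_A(-\gamma)\Phi_{B^1}(\gamma)=1$, the
likelihood ratio of batch $q$ is $\e^{\gamma(W_q^1-U_q)}$. Under $\mathbb{Q}$, both
$A$ and $B$ have a finite exponential moment. Put $b=\exq{B^1}$. The remark after
(\ref{strict}) gives $\exq{A}<b$. For $j\geq2$, Jensen's inequality and
(\ref{strict}) give
\[
\e^{\gamma\exq{B^j-B^1}}\leq\exq{\e^{\gamma(B^j-B^1)}}
=\Phi_A(-\gamma)\Phi_{B^j}(\gamma)<1.
\]
So there is a $\rho\in(0,1)$ with $\exq{A}\leq\rho b$ and $\exq{B^j}\leq\rho b$ for
all $j\geq2$.

Let $\zeta_q=\Theta_q-W_q^1\geq0$. Choose $r\in(\gamma,\eta)$ such that
$\Phi_A(-\gamma)\Phi_{B^j}(r)\leq1$ for $j\geq2$. For a generic batch, Theorem
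\ref{clear}(ii) with $s=r$ and $u=r-\gamma$ shows that
\begin{equation}\label{zeta}
\exq{\e^{r\zeta}}=\Phi_A(-\gamma)^m\,\ex{\e^{r\Theta-(r-\gamma)W^1}}
=\e^{{\rm o}(m)},\qquad m\to\infty.
\end{equation}

\medskip\noindent
{\em Step 2: the initial and final phases.} For an integer $h\geq1$, call a
customer {\em marked} if $H\leq h$, $B\leq h$, it visits station $1$, and its first
operation there has length at least $1/h$. We call this operation its {\em entry
operation}. Since $\gamma_1<\infty$, we can fix $h$ such that a customer is marked
with positive probability. Let $G_q$ be the number of marked customers in batch
$q$, divided by $hc_1$. Define
\[
g=\frac{\prq{\mbox{a customer is marked}}}{hc_1b},\qquad
\kappa=\frac{(1-\rho)^h}4,\qquad
\delta=\min\Big\{\frac\kappa{6h},\frac{\kappa g}5\Big\}.
\]
These constants do not depend on $m$. Put $w=mb$, so that $\exq{W_q^1}=w$ and
$\exq{G_q}=gw$. We take $m$ so large that $w\geq h$.

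Call an integer $v\geq0$ {\em regular} if $\delta v\geq1$,
$\zeta(0,v]\leq\delta vw$, and
\begin{equation}\label{regular}
\max_{q\leq v}\big|X(0,q]-q\,\exq{X_1}\big|\leq\delta vw
\qquad\mbox{for }X=U,G,W^1,\ldots,W^J.
\end{equation}
This property depends only on the first $v$ batches. Each $X(0,v]$ in
(\ref{regular}) is a sum of $mv$ i.i.d.\ light-tailed terms. The maximal form of
the Chernoff bound, together with (\ref{zeta}), gives constants $C',\beta>0$ such
that for all large $m$ and all $v\geq1/\delta$,
\[
\prq{v\mbox{ irregular}}\leq C'\e^{-\beta mv}.
\]
By H\"older's inequality,
\[
\ex{\e^{\gamma(\Theta(0,v]-U(0,v])};v\mbox{ irregular}}
=\exq{\e^{\gamma\zeta(0,v]};v\mbox{ irregular}}
\leq\exq{\e^{r\zeta}}^{v\gamma/r}\,\prq{v\mbox{ irregular}}^{1-\gamma/r}.
\]
Using (\ref{zeta}) once more, we obtain for all large $m$ that
\begin{equation}\label{initial}
\sum_{v\geq0}\ex{\e^{\gamma(\Theta(0,v]-U(0,v])};v\mbox{ irregular}}<\infty.
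\end{equation}

Next, shorten the itinerary of each marked customer by deleting everything up to
and including its entry operation. Leave the other itineraries unchanged. Denote
the resulting quantities by $\tilde B^j$ and $\tilde\Theta_q$, and set
\[
Z_q=\begin{cases}\tilde\Theta_q+2hc_1&\mbox{if }W_q^1\leq2w,\\
\Theta_q&\mbox{otherwise.}\end{cases}
\]
Then
\[
\ex{\e^{\gamma(Z-U)}}\leq
\e^{2\gamma hc_1}\Phi_A(-\gamma)^m\,\ex{\e^{\gamma\tilde\Theta}}
+\exq{\e^{\gamma\zeta};W^1>2w}.
\]
We have $\tilde B^j\leq B^j$, and $\tilde B^1<B^1$ with positive probability.
Hence $\Phi_A(-\gamma)\Phi_{\tilde B^j}(\gamma)<1$ for {\em all} $j$, including
$j=1$. Theorem \ref{clear}(ii), applied to the shortened itineraries, shows that
the first term vanishes as $m\to\infty$. The second vanishes by H\"older's
inequality and (\ref{zeta}), since $\prq{W^1>2w}$ is exponentially small in $m$.
We now fix $m$ so large that (\ref{initial}) holds and
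\begin{equation}\label{final}
\ex{\e^{\gamma(Z-U)}}<1.
\end{equation}

\medskip\noindent
{\em Step 3: summation.} By Lemma \ref{phases} below, the batches $1,\ldots,R$ can
be split into four consecutive parts, of lengths $a\geq0$, $k\geq0$, $i\in\{0,1\}$
and $l\geq0$, such that $a$ is irregular and
\begin{equation}\label{split}
d_R-d_0\leq\Theta(0,a]+W^1(a,a+k]+\Theta(a+k,a+k+i]+Z(R-l,R]+2w.
\end{equation}
The variable $U_R=t_{n+m}-t_n$ is independent of $D_n-t_n$. If $u_0$ is its median,
then
\[
\pr{V_n>x}\leq2\,\pr{D_n-t_n>x,\,U_R\leq u_0}\leq2\,\pr{d_R-d_0-U(0,R]>x-u_0}.
\]
Insert (\ref{split}) and take a union bound over $(a,k,i,l)$; these four numbers
determine $R$. This gives
\begin{equation}\label{union}
\pr{V_n>x}\leq2\sum_{a,k,i,l}
\pr{I_a+S_k+I_i'+L_l>x-u_0-2w;\ a\mbox{ irregular}}.
\end{equation}
Here $I$, $S$, $I'$ and $L$ are random walks built from four independent sequences
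of batches. Their increments are $\Theta-U$, $W^1-U$, $\Theta-U$ and $Z-U$
respectively, and irregularity refers to the first sequence.

Under $\mathbb{Q}$ the walk $S$ has positive drift, so its expected number of
visits to an interval of unit length is bounded uniformly over all such intervals.
Hence there is a constant $C''$ such that, for every real $y$,
\[
\sum_{k\geq0}\pr{S_k>y}=\sum_{k\geq0}\exq{\e^{-\gamma S_k};S_k>y}
\leq C''\e^{-\gamma y}.
\]
Apply this in (\ref{union}), conditionally on the other three sequences. We find
that $\pr{V_n>x}$ is at most
\[
2C''\e^{-\gamma(x-u_0-2w)}
\Big(\sum_{a\geq0}\ex{\e^{\gamma I_a};a\mbox{ irregular}}\Big)
\big(1+\exq{\e^{\gamma\zeta}}\big)\sum_{l\geq0}\ex{\e^{\gamma(Z-U)}}^l.
\]
The last three factors are finite by (\ref{initial}), (\ref{zeta}) and
(\ref{final}), and none depends on $n$.
\halmos

We still have to justify (\ref{split}). The argument is deterministic.

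\begin{Lemma}\label{phases}
On every sample path there are integers $a,k,l\geq0$ and $i\in\{0,1\}$, with sum
$R$, such that $a$ is irregular and {\rm(\ref{split})} holds.
\end{Lemma}
\proof
Call batch $q$ {\em pending} if $W_q^1\leq2w$ and at least $c_1$ of its marked
customers have not completed their entry operation by time $d_{q-1}$. Let $f$ be
the last pending batch among $1,\ldots,R$, with $f=0$ if there is none. Let $a$ be
the largest irregular integer in $[0,f]$. It exists because $0$ is irregular.

Consider a batch $q$ with $f<q\leq R$ and $W_q^1\leq2w$. At time $d_{q-1}$, fewer
than $c_1$ of its marked customers have yet to complete their entry operation.
Apply Theorem \ref{clear}(i) with the full itineraries for these customers and the
shortened ones for the others. Each full itinerary adds at most $2h$ to
$\tilde\Theta_q$, so $d_q-d_{q-1}\leq Z_q$. If $W_q^1>2w$, the same holds by
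(\ref{decomp}). Therefore
\[
d_R-d_f\leq Z(f,R],\qquad d_a-d_0\leq\Theta(0,a].
\]
If $a=f$, this proves the lemma with $k=i=0$. If $a<f$, we will show that
\begin{equation}\label{middle}
d_{f-1}-d_a\leq W^1(a,f].
\end{equation}
As $W_f^1\leq2w$ and $d_f-d_{f-1}\leq\Theta_f$, this yields (\ref{split}) with
$k=f-1-a$ and $i=1$.

In the rest of the proof we move the time origin to $d_0=T_1$, and measure time and
work in units of $w$. Fix an integer $v\in(a,f]$. It is regular, so $\delta v\geq1$.
In the new units, the lengths $h$ and $1/h$ are both at most $1$, and hence at most
$\delta v$. No customer of batches $2,3,\ldots$ arrives before time $0$. By
(\ref{decomp}) and regularity, for $1\leq q\leq v$,
\begin{equation}\label{dq}
q-3\delta v\leq W^1(1,q]\leq d_q\leq W^1(0,q]+\zeta(0,q]\leq q+2\delta v.
\end{equation}
For $t\in[0,v]$, put $q(t)=\max\{0,\lfloor t-2\delta v\rfloor\}$. Then
$t-3\delta v\leq q(t)\leq t$, and by (\ref{dq}) all batches up to $q(t)$ have left
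by time $t$. We make two claims.

\medskip\noindent
{\em Claim 1. Every marked customer of batches $1,\ldots,v$ has reached station $1$
by time $(1-3\kappa)v$.}

Such a customer arrives no later than $T_v=U(0,v-1]\leq(\rho+\delta)v$. Suppose
that at a time $t\in[0,v]$ it is at a station $j\geq2$. Whenever it waits there,
all servers work on customers of batches $q(t)+1,\ldots,v$. Its remaining waiting
time for the current operation is thus at most
\[
W^j(q(t),v]\leq\rho(v-q(t))+2\delta v\leq\rho(v-t)+5\delta v.
\]
Its own service takes at most $\delta v$. So the operation ends at a time $t'$ with
\[
v-t'\geq(1-\rho)(v-t)-6\delta v.
\]
Start this recursion at the later of time $0$ and the arrival time, when
$v-t\geq(1-\rho)v-\delta v$. At most $h-1$ operations precede the entry operation.
Throughout these steps, $v-t\geq(1-\rho)^hv-6h\delta v\geq3\kappa v$. This proves
the claim.

\medskip\noindent
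{\em Claim 2. At time $t=(1-2\kappa)v$, at least $c_1$ marked customers of batches
$1,\ldots,v$ have not completed their entry operation.}

Since $\kappa\leq1/4$, $\delta\leq1/24$ and $v\geq24$, we have $q(t)\geq1$. Suppose
that the claim fails. Then, during $[0,t]$, station $1$ has done all its work for
batches $2,\ldots,q(t)$. It has also done the entry operations of batches
$q(t)+1,\ldots,v$, with fewer than $c_1$ exceptions. Each entry operation
represents at least $1/(hc_1w)$ work, so
\[
t\geq W^1(1,q(t)]+G(q(t),v]-\delta v
\geq(t-6\delta v)+(2\kappa gv-2\delta v)-\delta v.
\]
This contradicts $9\delta<2\kappa g$, and the claim follows.

\medskip
Say that station $1$ is {\em full} when all its servers work on customers of
batches up to $f$. This is the case whenever it holds at least $c_1$ such
customers. By the two claims, it is full during $[(1-3\kappa)v,(1-2\kappa)v]$ for
each integer $v\in(a,f]$. Consecutive intervals overlap, because $\kappa v\geq1$.
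Since batch $f$ is pending, Claim 1 with $v=f$ shows that the station is also full
at all times in $[(1-3\kappa)f,d_{f-1}]$. Finally, (\ref{dq}) with $v=a+1$ gives
\[
d_a\geq(1-4\delta)(a+1)\geq(1-3\kappa)(a+1).
\]
Hence station $1$ is full throughout $[d_a,d_{f-1}]$. In this interval it works at
rate $1$, and only on batches $a+1,\ldots,f$. This proves (\ref{middle}).
\halmos

The bound $F^*(x)\leq C\e^{-\gamma x}$ can fail without uniqueness. In two
identical $M/M/1$ queues in series, global FIFO is ordinary FIFO, and the
steady-state sojourn time has tail $(1+\gamma x)\e^{-\gamma x}$.

\section{Complements}\label{s5}

We first show that preemption is not needed for the optimal decay rate if routes
have bounded length. We then evaluate $\gamma$ for Jackson networks, and check the
hypothesis of Theorem \ref{main2} in heavy traffic.

\subsection{Non-preemptive service}\label{nonpre}

Without preemption, a customer can be held up by large customers who arrive later.
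We treat these as a high-priority class. The Chernoff bound that Nuyens \& Zwart
\cite[Theorem 3.1]{NZ06} use for the low-priority delay in a $GI/GI/1$ queue then
applies: a backlog with a finite exponential moment of order $s$ leads to a decay
rate of at least $s-\psi$, where $\psi$ is the growth rate of the same moment for
the high-priority input. Here $\psi$ can be made arbitrarily small.

\begin{Th}
If $H$ is bounded, then non-preemptive global FIFO has decay rate $\gamma$.
\end{Th}
\proof
Fix $0<\psi<s<\gamma$. Put $B^L=B$ for a large customer and $B^L=0$ for a small
one. As $K\to\infty$ we have $\Phi_{B^L}(s)\to1$. Using (\ref{strict}) and
(\ref{mgfY}), we can choose first $K$ and then $m$ such that $H\leq K$ almost
surely and
\[
z_1:=\Phi_{B^L}(s)\Phi_A(-\psi)<1,\qquad z_2:=\ex{\e^{sY_K}}\Phi_A(-s)^m<1.
\]
Let $X(x)$ be the sum of $B_i^L$ over the customers $i>n$ who arrive by time
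$t_n+x$. It is independent of the arrival times and itineraries up to index $n$.
Summing over the possible numbers of such customers gives
\[
\ex{\e^{sX(x)}}\leq\sum_{k\geq0}
\ex{\e^{s(B_{n+1}^L+\cdots+B_{n+k}^L)+\psi(x-t_{n+k}+t_n)}}
=\frac{\e^{\psi x}}{1-z_1}.
\]

Define $R$, the batches and the times $d_q$ as in Section \ref{s4}, now for the
non-preemptive discipline. Batch $q$ is again ready at time $d_{q-1}$. If $V_n>x$,
then $[d_0,t_n+x]$ is contained in $[d_0,d_R]$. The time in the former interval at
which no large customer is in service is bounded, batch by batch, by Lemma
\ref{clock}. The remaining time is at most $X(x)$ plus the total length of the
large customers in batches $1,\ldots,R$. Writing $Y_{K,q}$ for the value of $Y_K$ in
batch $q$, we obtain
\[
U(0,R-1]+x\leq\sum_{q=1}^RY_{K,q}+X(x).
\]
The Chernoff bound, summed over the values of $R$, yields
\[
\pr{V_n>x}\leq\frac{\ex{\e^{sY_K}}}{(1-z_1)(1-z_2)}\,\e^{-(s-\psi)x}.
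\]
Let $\psi\downarrow0$ and $s\uparrow\gamma$, and apply Proposition \ref{lower}.
\halmos

\subsection{Jackson networks}

Consider a Jackson network with Poisson input of rate $\lambda$, single exponential
servers of rates $\mu_j$, and a routing matrix $P$ of spectral radius less than
one. Let $\nu_j\in(0,\mu_j)$ be the total arrival rate at station $j$, and put
$\Gamma=(I-P)^{-1}$.

\begin{Cor}
The largest sojourn-time decay rate of any discipline in this network is
\[
\gamma=\min\Big\{\eta,\ \min_j\frac{\mu_j-\nu_j}{\Gamma_{jj}}\Big\},
\]
where $-\eta$ is the largest real eigenvalue of ${\rm diag}(\mu)(P-I)$. It is
attained by global FIFO.
\end{Cor}
\proof
The variable $B$ is of phase type with generator ${\rm diag}(\mu)(P-I)$, and every
phase can be reached. This identifies $\eta$. A customer visits station $j$ with
probability $p_j=\nu_j/(\lambda\Gamma_{jj})$. Given that it does, the number of
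visits is geometric with mean $\Gamma_{jj}$, so $B^j$ is exponential with rate
$\mu_j/\Gamma_{jj}$. The equation $\lambda(\Phi_{B^j}(s)-1)=s$ then has the
positive root $\gamma_j=\mu_j/\Gamma_{jj}-\lambda p_j$. Now use Theorem
\ref{main1}.
\halmos

Without feedback, $\Gamma_{jj}=1$ and $\eta=\min_j\mu_j$, so that
$\gamma=\min_j(\mu_j-\nu_j)$. With feedback, either term can be the smaller one.
Take two stations with $\mu_1=\mu_2=1$. Customers visit station $1$, then station
$2$, and then start again with probability $p\in(0,1)$. For $\lambda<1-p$ we find
\[
\gamma_1=\gamma_2=1-p-\lambda,\qquad\eta=1-\sqrt p.
\]
If $\lambda<\sqrt p-p$, the optimal rate is strictly smaller than the rate of
either station in isolation. So the critical node property of \cite{St03} does not
extend to random routes.

\subsection{Heavy traffic}

Fix the law of the itineraries, and replace $A$ by $\alpha A$. The critical value
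of $\alpha$ is $\alpha_0=\max_j\ex{B^j}/\ex{A}$.

\begin{Prop}
Suppose that $\ex{B^1}>\ex{B^j}$ for all $j\geq2$, and that $A$ and $B^1$ are not
both constant. Then the conclusion of Theorem \ref{main2} holds for every
$\alpha>\alpha_0$ close enough to $\alpha_0$.
\end{Prop}
\proof
The rate $\eta$ does not depend on $\alpha$. For $j\geq2$, the rate $\gamma_j$ is
non-decreasing in $\alpha$ and positive at $\alpha_0$. The variable $B^1-\alpha_0A$
has mean zero and is not constant, so $\Phi_A(-\alpha_0s)\Phi_{B^1}(s)>1$ for every
$s\in(0,\eta)$. By continuity in $\alpha$, it follows that $\gamma_1\to0$ as
$\alpha\downarrow\alpha_0$. Thus the hypothesis of Theorem \ref{main2} eventually
holds.
\halmos

\section{Conclusions}\label{s6}

In an open network with renewal input and light-tailed itineraries, two causes of
long delays cannot be avoided: one customer may need a great deal of service, or
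one station may receive too much work. Under global FIFO these two causes alone
determine the decay rate, whatever the routes and whatever the dependence between a
customer's service times. If one station is the dominant cause, the rest of the
network affects the tail by at most a constant factor. The discipline achieves this
without knowing routes, service times or their distributions.

We have not settled whether global FIFO is tail-competitive when several stations
attain the minimum in (\ref{gamma}), or when $\gamma=\eta$. The best constant in
Theorem \ref{main2} is also unknown. By \cite{YS24}, global FIFO does not attain it
in general, even for a single server. A further problem is to combine the class
weights of \cite{St03} with the general itineraries considered here.

\end{document}
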